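# A short proof of the projection estimates for Laakso graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Kutzarova and Ostrovskii proved that the projection constant of the Lipschitz space of the $n$th Laakso graph lies between $(3n-5)/8$ and $(n+3)/2$. They deduced that its transportation cost space is at Banach–Mazur distance at least $(3n-5)/8$ from $\ell_1^N$. We give a short proof with the same constants. The lower bound uses the triangle inequality and one average, and the upper bound is a telescoping sum. A refinement shows that the projection constant is asymptotic to $3n/7$.

## 1. Introduction

The graph $\mathcal L_1$ has six directed edges. Edge 1 goes from the bottom vertex to a vertex $x$. Edges 2, 3 form one path from $x$ to a vertex $y$, and edges 4, 5 form another. Edge 6 goes from $y$ to the top vertex. The Laakso graph $\mathcal L_{n+1}$ [LP] is obtained by replacing each edge of $\mathcal L_n$ by a copy of $\mathcal L_1$, with bottom at the tail and top at the head. Thus $\mathcal L_n$ has $6^n$ edges and $N+1$ vertices, where $N=(4\cdot6^n+1)/5$. It carries the graph metric.

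Let $\mathrm{Lip}_0(\mathcal L_n)$ be the space of real functions on the vertices that vanish at the bottom, with the Lipschitz norm. Its dual is the transportation cost space $\mathrm{TC}(\mathcal L_n)$. The *projection constant* $\lambda(X)$ of a finite-dimensional space $X$ is the least norm of a projection onto $X$ from an $\ell_\infty$-space containing $X$ isometrically. It does not depend on the embedding.

Let $\Omega$ be the edge set of $\mathcal L_n$. The *cycle space* $Z\subset\ell_1(\Omega)$ consists of the circulations, that is, the functions whose inflow equals their outflow at every vertex. Let $\Lambda_n$ be the least norm of a projection of $\ell_1(\Omega)$ onto $Z$.

The main theorem of [DKO21] is the following. It comprises Theorems 11, 15, 16 and Corollaries 17, 19 of the arXiv version.

**Theorem 1 (Dilworth–Kutzarova–Ostrovskii).** *For every $n\ge1$:*

(a) $\ \frac38(n+1)\le\Lambda_n\le\frac12(n+1)$.

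(b) $\ \frac18(3n-5)\le\lambda(\mathrm{Lip}_0(\mathcal L_n))\le\frac12(n+3)$.

(c) $\ d_{BM}(\mathrm{TC}(\mathcal L_n),\ell_1^N)\ge\frac18(3n-5)$, *and $\mathrm{TC}(\mathcal L_n)$ embeds linearly in $\ell_1(\Omega)$ with distortion at most $\frac12(n+3)$.*

### Previous work

Theorem 1 improved the lower bound $cn/\log n$ of [DKO20]. Its original proof constructs orthogonal bases of the cycle and cut spaces, averages an arbitrary projection over a group of isometries, and analyses the resulting invariant projections. Two recursions along chains of subgraphs then produce a good projection and, for each invariant projection, a bad edge.

Medina and Tresch [MT] later proved the matching estimate $d_{BM}(\mathrm{TC}(\mathcal L_n),\ell_1^N)=O(n)$. Gartland and Ostrovskii [GO] used a new Sobolev-type inequality to show that even the $L_1$-distortion of $\mathrm{TC}(\mathcal L_n)$ has order $n$. This gives another route to lower bounds of order $n$. We neither use nor reprove these two results.

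### What is new

The main contribution is the proof of Theorem 1 in Section 2. It needs no basis of the cut space, no reduction to invariant projections, and neither recursion. One inequality, valid for every circulation, lets us test an arbitrary projection on a random edge. The good projection is given by a product formula.

Section 3 is not needed for Theorem 1. It refines the argument to close the gap between $3/8$ and $1/2$. To my knowledge the following result is new.

**Theorem 2.** *For all integers $n,m\ge1$,*
$$\tfrac37(n+1)\le\Lambda_n\le\tfrac37n+\lceil n/m\rceil+2^m .$$
*Consequently $\lambda(\mathrm{Lip}_0(\mathcal L_n))=\frac37n+O(n/\log n)$ and $d_{BM}(\mathrm{TC}(\mathcal L_n),\ell_1^N)\ge\frac17(3n-4)$.*

### Sources of ideas

The basis of $Z$ and the standard duality step are those of [DKO21], and we include their proofs. Lemma 3 extends [DKO21, Lemma 14] from the span of one chain of basis vectors to all of $Z$. This extension is what makes invariant projections unnecessary. The weights in Section 2.3 replace the recursive balancing of [DKO21]. They were suggested by the bottom-up proof that Carleson families are sparse [LN, Lemma 6.3], a fact that goes back to Verbitsky.

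## 2. Proof of Theorem 1

### 2.1. Coordinates

The edges of $\mathcal L_n$ are the words $e=e_1\dots e_n\in\{1,\dots,6\}^n$, where $e_k$ is the edge chosen at the $k$th step of the construction. Put
$$p=\left(\tfrac14,\tfrac18,\tfrac18,\tfrac18,\tfrac18,\tfrac14\right),\qquad s=(0,1,1,-1,-1,0).$$
Give $\Omega$ the product probability $\mu(e)=\prod_k p(e_k)$. The variables $\varepsilon_k(e)=s(e_k)$ are independent, with $\mathbb E\varepsilon_k=0$ and $\mathbb E\varepsilon_k^2=\frac12$. We identify $L_1(\mu)$ with $\ell_1(\Omega)$ by the isometry $f\mapsto\mu f$. Norms of functions on $\Omega$ are taken in $L_1(\mu)$.

Write $[u]$ for the set of edges beginning with the word $u$, and call $[u1],\dots,[u6]$ its *children*. For each word of length $0\le|u|<n$, set
$$h_u=\mathbf 1_{[u]}\,\varepsilon_{|u|+1},\qquad g_u=h_u/\|h_u\|.$$
Note that $\|h_u\|=\mathbb Eh_u^2=\frac12\mu[u]$ and $\sum_uh_u^2=\sum_{k=1}^n\varepsilon_k^2$.

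*The $h_u$ form an orthogonal basis of $Z$.* Indeed, $p$ is a flow from the bottom of $\mathcal L_1$ to its top. So if $x$ is a circulation on $\mathcal L_k$, then $wi\mapsto x(w)p(i)$ is a circulation on $\mathcal L_{k+1}$. Iterating this operation produces $\mu h_u$ from a multiple of the 4-cycle $ui\mapsto s(i)$, so $h_u\in Z$. The $h_u$ are orthogonal, by disjointness of supports for equal lengths and by independence for different lengths. Their number is $(6^n-1)/5=6^n-N=\dim Z$.

Every linear map $P:L_1(\mu)\to Z$ therefore has the form $Pf=\sum_u\mathbb E(a_uf)\,g_u$ for some functions $a_u$ on $\Omega$. It is a projection onto $Z$ if and only if
$$\mathbb E(a_uh_v)=\mathbb E(h_uh_v)\quad\text{for all }u,v. \tag{1}$$
The norm of an operator on $L_1(\mu)$ is attained at a normalized point mass, so
$$\|P\|=\max_{e\in\Omega}\Big\|\sum_ua_u(e)\,g_u\Big\|. \tag{2}$$

### 2.2. The lower bound in (a)

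**Lemma 3.** *For every $z=\sum_ub_ug_u\in Z$ and every edge $e$,*
$$\|z\|\ge\tfrac34\sum_u|b_uh_u(e)|.$$

*Proof.* Fix $u$ and let $t=\int_{[u]}z\,d\mu$. Each $g_v$ with $v\ne u$ is either constant on $[u]$ or has integral zero on every child of $[u]$. Hence the integrals of $z$ over the six children are
$$\frac t4,\quad \frac t8+\frac{b_u}4,\quad \frac t8+\frac{b_u}4,\quad \frac t8-\frac{b_u}4,\quad \frac t8-\frac{b_u}4,\quad \frac t4. \tag{3}$$
If $h_u(e)\ne0$, then $e$ lies in one of the four middle children. The union $D_u$ of the other five children satisfies
$$\int_{D_u}|z|\,d\mu\ \ge\ 2\cdot\frac{|t|}4+3\Big(\frac{|b_u|}4-\frac{|t|}8\Big)\ \ge\ \frac34|b_u|.$$
The sets $D_u$ are disjoint, because $D_u$ consists of the words whose longest common prefix with $e$ is $u$. Summing proves the lemma. ∎

Let $P$ be any projection onto $Z$. By (2) and Lemma 3, we have $\|P\|\ge\frac34\sum_ua_uh_u$ at every point of $\Omega$. Multiply by $\varepsilon_1^2$ and take expectations. Each $\varepsilon_1^2h_u$ is either $h_u$ or $0$, so (1) gives
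$$\frac{\|P\|}2\ \ge\ \frac34\sum_u\mathbb E(\varepsilon_1^2h_u^2)\ =\ \frac34\sum_{k=1}^n\mathbb E(\varepsilon_1^2\varepsilon_k^2)\ =\ \frac34\Big(\frac12+\frac{n-1}4\Big). \tag{4}$$
Thus $\|P\|\ge\frac38(n+1)$.

### 2.3. The upper bound in (a)

For $1\le k\le n$, let $\rho_k$ be any function of $\varepsilon_{k+1}^2,\dots,\varepsilon_n^2$ with mean $1$. Then the functions
$$a_u=\rho_{|u|+1}\,h_u$$
satisfy (1). For $u=v$ this follows from independence. For distinct words of equal length, $h_uh_v=0$. For words of different lengths, exchange the letters $2\leftrightarrow4$ and $3\leftrightarrow5$ in position $1+\max(|u|,|v|)$. This preserves $\mu$ and every $\rho_k$ and changes the sign of $h_uh_v$, so both sides of (1) vanish.

Now choose
$$\rho_k=\prod_{i=k+1}^n\frac{i+1-2\varepsilon_i^2}{i}\qquad(0\le k\le n).$$
The factors are nonnegative and independent, and each has mean $1$. Also $\rho_n=1$ and $k\rho_{k-1}=(k+1-2\varepsilon_k^2)\rho_k$. Hence, at every point,
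$$\sum_u|a_u|=\sum_{k=1}^n\varepsilon_k^2\rho_k=\frac12\sum_{k=1}^n\big((k+1)\rho_k-k\rho_{k-1}\big)=\frac{n+1-\rho_0}2\le\frac{n+1}2 .$$
By (2), the corresponding projection has norm at most $\frac12(n+1)$.

### 2.4. Parts (b) and (c)

Taking increments along edges identifies $\mathrm{Lip}_0(\mathcal L_n)$ isometrically with $Z^\perp\subset\ell_\infty(\Omega)$. Dually, $\mathrm{TC}(\mathcal L_n)=\ell_1(\Omega)/Z$. This holds for every finite connected graph [O, Proposition 10.10].

The map $P\mapsto I-P^*$ is a bijection from projections onto $Z$ to projections onto $Z^\perp$. Therefore
$$|\lambda(\mathrm{Lip}_0(\mathcal L_n))-\Lambda_n|\le1, \tag{5}$$
which gives (b).

By Hahn–Banach, any isomorphism $T:Z^\perp\to\ell_\infty^N$ has an extension $\widetilde T$ to $\ell_\infty(\Omega)$ of the same norm. Then $T^{-1}\widetilde T$ is a projection onto $Z^\perp$. Hence
$$d_{BM}(\mathrm{TC}(\mathcal L_n),\ell_1^N)=d_{BM}(Z^\perp,\ell_\infty^N)\ge\lambda(\mathrm{Lip}_0(\mathcal L_n)). \tag{6}$$
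Finally, for the projection $P$ of Section 2.3, the map $x+Z\mapsto x-Px$ does not decrease norms and has norm at most $1+\|P\|\le\frac12(n+3)$. This proves (c) and completes the proof of Theorem 1. ∎

## 3. The sharp constant: proof of Theorem 2

### 3.1. The lower bound

We show that Lemma 3 holds with $6/7$ in place of $3/4$. Then (4) gives $\Lambda_n\ge\frac37(n+1)$.

Fix $z=\sum_ub_ug_u$ and $e\in\Omega$. Write
$$u_k=e_1\dots e_k,\qquad t_k=\int_{[u_k]}z\,d\mu,\qquad \beta_k=\varepsilon_k(e)\,b_{u_{k-1}},\qquad D_k=[u_{k-1}]\setminus[u_k].$$
We claim that, for $1\le k\le n$,
$$\int_{D_k}|z|\,d\mu\ \ge\ \tfrac67|\beta_k|+\tfrac37\big(|t_{k-1}|-|t_k|\big). \tag{7}$$

If $\varepsilon_k(e)=0$, then $\beta_k=0$ and the left side is at least $|t_{k-1}-t_k|$, so (7) holds.

Otherwise, by (3), the two middle children on the same branch as $e$ each have integral $t_k=t_{k-1}/8+\beta_k/4$. The two on the opposite branch each have integral $t_k'=t_{k-1}/8-\beta_k/4$. Thus
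$$\int_{D_k}|z|\,d\mu\ge\tfrac12|t_{k-1}|+|t_k|+2|t_k'|,\qquad \tfrac67\beta_k=\tfrac1{14}t_{k-1}+\tfrac{10}7t_k-2t_k'. \tag{8}$$
Applying the triangle inequality to the identity in (8) gives (7).

Sum (7) over $k$ and add $\int_{\{e\}}|z|\,d\mu=|t_n|$. Since $t_0=0$, we obtain
$$\|z\|\ge\tfrac67\sum_k|\beta_k|=\tfrac67\sum_u|b_uh_u(e)|.$$

### 3.2. A case of equality

Suppose that $\varepsilon_k(e)\ne0$ for $q\le k\le l$, and take
$$z=\sum_{k=q}^l2^{l-k}\varepsilon_k(e)\,g_{u_{k-1}}.$$
Then $t_{q-1}=0$, and $\beta_k=2^{l-k}$ for $q\le k\le l$. The recursion $t_k=t_{k-1}/8+\beta_k/4$ gives $0\le t_k\le\beta_k$ in this range, and hence $t_k'\le0$.

So for these $k$, all three terms on the right of the identity in (8) are nonnegative. Also, $z$ is constant on each of the five children forming $D_k$. Therefore (7) is an equality for $q\le k\le l$. Since $z$ vanishes outside $[u_{q-1}]$ and is constant on $[u_l]$,
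$$\|z\|=\tfrac67\sum_{k=q}^l2^{l-k}+\tfrac47t_l\ \le\ 1+\tfrac67\sum_{k=q}^l2^{l-k}. \tag{9}$$

### 3.3. The upper bound

Split $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_J$ of length at most $m$, where $J=\lceil n/m\rceil$. Define
$$\tau_k=\prod_{i\in I_j,\ i>k}2\varepsilon_i^2\quad(k\in I_j),\qquad Y_j=1+\tfrac67\sum_{k\in I_j}\varepsilon_k^2\tau_k .$$
Then $\mathbb E\tau_k=1$. The $Y_j$ are independent, with $Y_j\le2^m$ and $\mathbb EY_j=1+\frac37|I_j|$.

For any edge $e$, the indices $k\in I_j$ with $\tau_k(e)\varepsilon_k(e)\ne0$ form a final segment $\{q,\dots,l\}$ of $I_j$, possibly empty. On this segment $\tau_k(e)=2^{l-k}$. Hence (9) gives
$$\Big\|\sum_{k\in I_j}\tau_k(e)\varepsilon_k(e)\,g_{u_{k-1}}\Big\|\le Y_j(e). \tag{10}$$

Now repeat the telescoping of Section 2.3 with blocks in place of letters. For $0\le j\le J$, put
$$C_j=2^m+\sum_{i=1}^j\mathbb EY_i,\qquad \theta_j=\prod_{i=j+1}^J\frac{C_i-Y_i}{C_{i-1}} .$$
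The factors are nonnegative and independent, and each has mean $1$. For $k\in I_j$, the function $\rho_k=\tau_k\theta_j$ has mean $1$ and depends only on $\varepsilon_{k+1}^2,\dots,\varepsilon_n^2$. By Section 2.3, these weights define a projection $P$ onto $Z$. By (2) and (10),
$$\|P\|\le\max_\Omega\sum_{j=1}^JY_j\theta_j=\max_\Omega\sum_{j=1}^J\big(C_j\theta_j-C_{j-1}\theta_{j-1}\big)\le C_J=\tfrac37n+J+2^m .$$

This proves the bounds on $\Lambda_n$. The remaining assertions of Theorem 2 follow from (5) and (6), with $m=\lceil\frac12\log_2n\rceil$ for $n\ge2$. ∎
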